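\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Existence of collision-free action minimizers in Poincar\'e's homology classes of the planar three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Poincar\'e's problem of minimizing the Newtonian action of three bodies in the plane when only the period and the winding numbers of the three sides are prescribed. The collision-free minimizers known so far are the homographic orbits of Lagrange. We show that if $m_1$ is large compared with $m_2$ and $m_3$, then the minimizers in the class $(k_{12},k_{13},k_{23})=(1,1,0)$ are collision-free and non-homographic. No symmetry is imposed, and the ratio $m_2/m_3$ is arbitrary.

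A maximum principle shows that the same class has no collision-free minimizer when $m_1$ is small. Thus, in contrast with all classes treated before, the answer depends on the masses.
\end{abstract}

\section{Introduction}
In 1896, Poincar\'e \cite{P} proposed to find periodic orbits of the planar three-body problem by minimizing the action among loops in which each side of the triangle makes a given number of turns. He noticed that a Newtonian collision has finite action, so that a minimizing sequence may leave its class. For this reason he carried out the program only for strong forces.

Let $q_1,q_2,q_3\in\mathbb C$ be the positions of the masses $m_1,m_2,m_3$, with center of mass at the origin, and set
\[ x=q_2-q_1,\qquad y=q_3-q_1,\qquad z=x-y. \]
We fix the period to be $2\pi$ and write $\av{\cdot}$ for the mean over a period. The action, divided by $2\pi$, is
\[ \mathcal A=\av{K+U},\qquad K=\frac12\sum_i m_i|\dot q_i|^2,\qquad U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}. \]
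The homology classes of collision-free $H^1$ loops are
\[ \Lambda(k,l,n)=\{\deg x=k,\ \deg y=l,\ \deg z=n\}, \]
where $\deg$ is the winding number about $0$. Poincar\'e's problem is to decide on which classes $\mathcal A$ attains its infimum.

For two bodies the answer is due to Gordon \cite{G}. Venturelli \cite{V} (see also \cite{ZZ}) solved the three-body case $kln\ne0$. For all masses, the infimum is then attained only in the classes $\pm(1,1,1)$, by Lagrange's equilateral orbits. If two winding numbers vanish, one body escapes along minimizing sequences and the infimum is not attained. Up to relabeling, this leaves the classes $(k,l,0)$ with $kl\ne0$.

In his 2002 survey \cite{C}, Chenciner remarked that minimization in homology or homotopy classes had produced no truly new Newtonian solution. At the 2003 AIM workshop, Venturelli asked about the class $(1,1,0)$, written $(1,0,1)$ there; see \cite{AIM,KOXY}. For equal masses this class contains the numerically known Broucke--H\'enon orbit, while Schubart's collision orbit lies in its closure. The closest results to ours are those of Kuang, Ouyang, Xie and Yan \cite{KOXY} and of Kuang and Yan \cite{KY2}. With at least two equal masses and a reflection symmetry, they show that the minimizer is one of these two orbits, but collisions are not excluded.

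We show that Poincar\'e's method, with no additional constraint, does produce Newtonian solutions other than Lagrange's.

\begin{theorem}\label{heavy}
There is $\delta>0$ such that the following hold whenever $\max\{m_2,m_3\}\le\delta m_1$.
\begin{enumerate}
\item[(a)] $\mathcal A$ attains its infimum on $\Lambda(1,1,0)$. Every minimizer in the closure of this class is a collision-free, non-homographic solution of minimal period $2\pi$.
\item[(b)] If $kl\neq0$ and $\max\{|k|,|l|\}\ge2$, then $\mathcal A$ does not attain its infimum on $\Lambda(k,l,0)$.
\end{enumerate}
\end{theorem}

In the frame rotating with unit angular velocity, the two light bodies in (a) go once around each other in the retrograde sense. Such quasi-satellite motions are known numerically \cite{N,GBMF}. Some condition on the masses is necessary in (a):

\begin{theorem}\label{light}
Fix $m_2,m_3>0$. If $m_1$ is small enough, then $\mathcal A$ attains its infimum on none of the classes $\Lambda(k,l,0)$ with $kl\ne0$.
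\end{theorem}

Our mass thresholds are not explicit. We do not decide the case of three equal masses, nor the classes $\pm(1,-1,0)$, $(k,0,l)$ and $(0,k,l)$ for the masses of Theorem \ref{heavy}.

Part (a) is proved by a level estimate. One splits the action into Keplerian terms and compares a lower bound for collision paths with a test path, as in Chen \cite{Ch1,Ch2} and Kuang and Yan \cite{KY}. The difficulty here is that a full turn and a collision have the same least Keplerian action, so term-by-term bounds leave no gap. We find the gap in the interaction of two Kepler orbits. The main tool is Lemma \ref{phase}, which eliminates their relative phase.

Section \ref{setting} contains the variational preliminaries, and Section \ref{corr} estimates the correlation of two Keplerian velocities. The lower bound for collision paths is in Section \ref{lower}, and the test path is in Section \ref{test}. Theorems \ref{heavy} and \ref{light} are proved in Sections \ref{secheavy} and \ref{seclight}. The Appendix lists the numerical values, all of which can be checked with a calculator.

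\section{Variational setting and Kepler loops}\label{setting}
For $x\in H^1(\mathbb R/2\pi\mathbb Z,\mathbb C)$, put
\[ A(x)=\Big\langle \frac12|\dot x|^2+\frac1{|x|}\Big\rangle. \]
Let $\Gamma$ be the set of such loops that vanish somewhere or have nonzero degree. For $e\in[0,1]$ and $b=\sqrt{1-e^2}$, define
\[ X=e-\cos E,\qquad Y=-b\sin E,\qquad t=E-e\sin E. \]
A \emph{Kepler loop} is a loop of the form
\begin{equation}\label{kep}
\exp(i\theta)\,(X\pm iY)(t-\varphi).
\end{equation}
It solves $\ddot x=-x/|x|^3$ with energy $-1/2$ away from its zeros, and $\av{|\dot x|^2}=1$. If $e<1$, its degree is $\pm1$. If $e=1$, we call it \emph{rectilinear} and write $r(t)$ for $X(t)$.

\begin{theorem}[Gordon \cite{G}]\label{gordon}
If a $T$-periodic $H^1$ loop $x$ vanishes somewhere or has nonzero degree, then
\[ \int_0^T\Big(\frac12|\dot x|^2+\frac1{|x|}\Big)dt\ge3\pi\Big(\frac T{2\pi}\Big)^{1/3}. \]
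In particular $A\ge3/2$ on $\Gamma$. Equality holds exactly for the Kepler loops.
\end{theorem}

By the closure of a class we mean its closure under uniform convergence within $H^1$. The set $\Gamma$ is closed in this sense. Every $x\in\Gamma$ has $0$ in its convex hull, so
\begin{equation}\label{coer}
\max|x|\le\int_0^{2\pi}|\dot x|\,dt.
\end{equation}
Hence, for $kl\ne0$, $\mathcal A$ is coercive on the closure of $\Lambda(k,l,0)$. By weak lower semicontinuity it has a minimizer there.

Until Section \ref{seclight} we rescale so that $m_1+m_2+m_3=1$. Then, as in \cite{V},
\[ \mathcal A=m_1m_2A(x)+m_1m_3A(y)+m_2m_3A(z). \]
Minimizing $\mathcal A$ is therefore the same as minimizing
\[ F(x,y)=\frac{m_1}{m_3}\Big(A(x)-\frac32\Big)+\frac{m_1}{m_2}\Big(A(y)-\frac32\Big)+A(x-y). \]

\begin{lemma}\label{limit}
Consider a sequence of masses with $m_2,m_3\to0$, and loops $x_j,y_j\in\Gamma$ with $F(x_j,y_j)\le L<3/2$. A subsequence converges weakly and uniformly to Kepler loops $x,y$ with $A(x-y)\le L$. Moreover $A(x_j),A(y_j)\to3/2$, and neither $x_j-y_j$ nor $x-y$ has a zero.
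\end{lemma}
\begin{proof}
The three terms of $F$ are nonnegative, so $A(x_j),A(y_j)\to3/2$ and $A(x_j-y_j)\le L$. By \eqref{coer} the loops are bounded in $H^1$. The rest follows from lower semicontinuity and Theorem \ref{gordon}.
\end{proof}

We also use the classical fact that turns can be added at a collision at no cost.

\begin{lemma}\label{turns}
Let $x\ge0\ge y$ be real $H^1$ loops with $x-y>0$. Suppose that each of $|x|,|y|$ has a single zero $t_0$, is even about it, and is comparable to $|t-t_0|^{2/3}$ near it. Then $\inf_{\Lambda(k,l,0)}\mathcal A\le\mathcal A(x,y)$ for all $k,l$.
\end{lemma}
\begin{proof}
Say $x(0)=0$. On $[-\tau,\tau]$, replace $x$ by $x(\tau)\exp(i\pi k(1+t/\tau))$. This arc has action $O(\tau^{1/3})$, and the change tends to $0$ in $H^1$ as $\tau\to0$. Treat $y$ in the same way. The loop $x-y$ stays in the right half-plane, away from $0$.
\end{proof}

\section{Correlation of two Kepler loops}\label{corr}
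Let $y$ be the Kepler loop \eqref{kep}. In this section and the next one, we write
\[ s=\cos\theta,\qquad \beta=\frac b{1+b},\qquad C=\av{\dot r\,\re\dot y}. \]
Bessel's expansions read
\begin{equation}\label{four}
X=\frac{3e}2-\sqrt2\sum_{n\ge1}\frac{P_n}n\cos nt,\qquad Y=-\sqrt2\sum_{n\ge1}\frac{Q_n}n\sin nt,
\end{equation}
where $P_n=\sqrt2J_n'(ne)$ and $Q_n=\sqrt2\,(b/e)J_n(ne)$. For $e=1$ we write $a_n$ for $P_n$. Integration in $E$ gives
\begin{equation}\label{sums}
\sum P_n^2=\frac1{1+b},\quad \sum Q_n^2=\beta,\quad \sum a_n^2=1,\quad \av{X^2}-\av X^2=\frac{1+b^2}4.
\end{equation}

We need Watson's integrals \cite[\S8.5]{W}. For $0<e\le1$,
\[ J_n(ne)=\frac1\pi\int_0^\pi \exp(-n\Phi)\,d\vartheta,\qquad
J_n'(ne)=\frac1{\pi}\int_0^\pi \exp(-n\Phi)\,\frac{\vartheta-e^2\sin\vartheta\cos\vartheta}{eS}\,d\vartheta, \]
where
\[ S=\sqrt{\vartheta^2-e^2\sin^2\vartheta},\qquad \Phi=\log\frac{\vartheta+S}{e\sin\vartheta}-S\cot\vartheta>0. \]
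They exhibit the coefficients as moments, a viewpoint used for Kepler's equation in \cite{B}. Since $\vartheta\cos\vartheta\le\sin\vartheta$, we have
\[ \frac{\vartheta-e^2\sin\vartheta\cos\vartheta}S\ge\frac S\vartheta\ge b. \]
Thus $P_n$ and $Q_n$ are the $(n-1)$-th moments of two positive measures on $[0,1)$, and the first measure dominates the second. For $e=0$ this holds with two equal atoms at $0$.

A product of moment sequences is the moment sequence of the multiplicative convolution of the measures. So there are a positive measure $\sigma$ on $[0,1)$ and a function $0\le g\le1$ with
\begin{equation}\label{mom}
a_nP_n=\int\omega^{n-1}\,d\sigma,\qquad a_nQ_n=\int\omega^{n-1}g\,d\sigma.
\end{equation}
For $e\in[0,1]$, define
\[ c(\pm e)=\sum_{n\ge1}(\pm1)^{n-1}a_nP_n=\int\frac{d\sigma}{1\mp\omega},\qquad
c_0(e)=\sum_{n\text{ odd}}a_nQ_n=\int\frac{g\,d\sigma}{1-\omega^2}. \]

\begin{lemma}\label{phase}
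For every phase $\varphi$ and both orientations of $y$,
\begin{equation}\label{M}
C\le|s|\,c(\pm e)+(1-|s|)\,c_0(e),
\end{equation}
where $\pm$ is the sign of $s$.
\end{lemma}
\begin{proof}
By Parseval's identity, $C=\sum a_n(sP_n\cos n\varphi+s'Q_n\sin n\varphi)$ with $s'=\pm\sin\theta$. Put $\chi=\exp(i\varphi)$ and
\[ Z=\sum_{n\ge1}\omega^{n-1}\chi^n=\frac1{1-\omega^2}\Big(\omega+\frac{\chi-\omega}{1-\omega\chi}\Big). \]
The last fraction has modulus one. By \eqref{mom},
\[ C=\int(s\re Z+s'g\im Z)\,d\sigma\le\int\frac{s\omega+\sqrt{s^2+(1-s^2)g^2}}{1-\omega^2}\,d\sigma. \]
The square root is convex in $g\in[0,1]$, so it is at most $|s|+(1-|s|)g$. This gives \eqref{M}.
\end{proof}

The next lemma separates the part of $\dot r$ that is concentrated near the collision.

\begin{lemma}\label{cusp}
Let $0<E_0<\pi$, $t_0=E_0-\sin E_0$ and $h=\min\{r-r(t_0),0\}$. Then
\[ \av{\dot h^2}=\av{\dot r\dot h}=\frac{E_0+\sin E_0}\pi,\qquad \av{|h|}\le\frac{E_0^5}{30\pi}. \]
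If $|y|\ge\rho>0$ on $[-t_0,t_0]$, then $|\av{\dot h\re\dot y}|\le\av{|h|}/\rho^2$ and
\begin{equation}\label{S}
C\le\sqrt{1-\av{\dot h^2}}\ \sqrt{\frac{s^2}{1+b}+(1-s^2)\beta}+\frac{\av{|h|}}{\rho^2}.
\end{equation}
\end{lemma}
\begin{proof}
The first formula follows from $\dot r^2dt=(1+\cos E)\,dE$. Integration by parts gives
\[ \pi\av{|h|}=\int_0^{E_0}(E-\sin E)\sin E\,dE\le E_0^5/30. \]
Next, $\av{\dot h\re\dot y}=-\av{h\re\ddot y}$ and $|\ddot y|=|y|^{-2}$. Finally, \eqref{S} follows from the Cauchy--Schwarz inequality for $\av{(\dot r-\dot h)\re\dot y}$ and from \eqref{sums}.
\end{proof}

\begin{lemma}\label{values}
We have $c_0(e)\le\frac58\sqrt\beta$. The function $c$ is convex on $[-1,1]$ and satisfies $c\le1$. Moreover,
\[ 0.1\le c(-1)\le0.162,\quad c(0)\le0.326,\quad c(0.8)\le0.643,\quad c(0.96)\le0.812. \]
\end{lemma}
\begin{proof}
We use $a_1^2=0.21144\ldots$ and $a_2^2=0.10025\ldots$. Since $1/(1+\omega)\le1-\omega/2$ on $[0,1]$,
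\[ \frac1{1-\omega^2}\le1+\frac\omega4+\frac{\omega^2}{2(1-\omega)}. \]
Hence, by \eqref{sums},
\begin{align*}
c_0&\le a_1Q_1+\frac14a_2Q_2+\frac12\sum_{n\ge3}a_nQ_n\\
&\le\Big(a_1^2+\frac{a_2^2}{16}+\frac{1-a_1^2-a_2^2}4\Big)^{1/2}\sqrt\beta\le\frac58\sqrt\beta.
\end{align*}

For $e\ge0$ we have $c(e)=\av{\dot r\dot X}$. Changing $e$ into $-e$ changes $X(t)$ into $-X(t+\pi)$. Therefore
\[ c(e)=\frac1\pi\int_0^\pi\dot r(E-e\sin E)\sin E\,dE,\qquad -1\le e\le1. \]
On $(0,\pi)$ the second derivative of $\dot r$ is $2\dot r/r^3>0$, so $c$ is convex. The bound $c\le1$ follows from \eqref{sums}.

We have $c(0)=a_1/\sqrt2$. The inequalities $1/2\le1/(1+\omega)\le1-\omega/2$ give $a_1^2/2\le c(-1)\le a_1^2-a_2^2/2$. For the last two values, apply \eqref{S} with $\theta=\varphi=0$ and $\rho=1-e$. The choices $E_0=0.7$ and $E_0=0.3$ give, respectively,
\[ c(0.8)\le0.5980+0.0446,\qquad c(0.96)\le0.7958+0.0162. \qedhere \]
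\end{proof}

\section{Lower bound of action for Kepler loops with a collision}\label{lower}
\begin{lemma}\label{gap}
If $x,y$ are Kepler loops and at least one of them is rectilinear, then $A(x-y)\ge1.066$.
\end{lemma}
\begin{proof}
After an exchange, a rotation and a time shift, $x=r$ and $y$ is given by \eqref{kep}. Let $z=r-y$.

\medskip\noindent\textbf{Case 1:} $|y(0)|=1-\cos E$ with $0\le E\le0.69$.

Let $\tau=E-\sin E$. Follow the path $|z(t)|$, $0\le t\le2\pi$, by the arc $r(t)$, $|t|\le\tau$, whose action is $3E+\sin E$. The result is a loop with a zero and with period at least $2\pi$. By Theorem \ref{gordon}, $2\pi A(z)\ge3\pi-3E-\sin E$. Hence $A(z)>1.069$.

\medskip\noindent\textbf{Case 2:} $|y(0)|>1-\cos0.69$.

The radial speed of $y$ is at most $\sqrt{2/|y|-1}$, which is the speed of $r$ at the same radius. So $|y|$ needs at least the time
\[ (0.69-\sin0.69)-(0.58-\sin0.58)>0.0214>0.5-\sin0.5 \]
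to reach the value $1-\cos0.58>0.1635$. Lemma \ref{cusp} thus applies with $E_0=0.5$ and $\rho=0.1635$. It gives
\begin{equation}\label{hnum}
\av{\dot h^2}>0.3117,\qquad \av{|h|}<0.00034,\qquad |\av{\dot h\re\dot y}|<0.013,
\end{equation}
\begin{equation}\label{S2}
C\le0.83\sqrt{s^2+(1-s^2)\beta}+0.013.
\end{equation}

For real loops, set $B(u,v)=\av{\dot u\dot v}-\av{(u-\av u)v}$ and $B(u)=B(u,u)$. This form is nonnegative by Wirtinger's inequality. Since the oscillation of $\re z$ is at most $4$, \eqref{hnum} yields
\[ B(\re z)\ge2B(\re z,h)-B(h)\ge\av{\dot h^2}-0.026-8\av{|h|}>0.28. \]
By parity, $B(X,Y)=0$. Hence $B(\im z)\ge(1-s^2)\gamma$, where by \eqref{sums}
\[ \gamma=B(X)=\frac{1-b}4\Big(1+b+\frac2{1+b}\Big)\ge\frac{1-b}{\sqrt2}. \]
We have $\av{|\dot z|^2}=2-2C$ and $\av z=\frac32(1-e\exp(i\theta))$. It follows that
\[ \av{|z|^2}=|\av z|^2+\av{|\dot z|^2}-B(\re z)-B(\im z)\le V-2C, \]
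where
\[ V=\frac94(1+e^2-2es)+1.72-(1-s^2)\gamma. \]
For every $p>0$ we have $1/|z|\ge\frac32p-\frac12p^3|z|^2$. Therefore
\begin{equation}\label{G}
A(z)\ge G_p(C,V):=1+\frac32p-(1-p^3)C-\frac{p^3}2V.
\end{equation}

We cover the range of $(e,s)$ by the seven rectangles of Table \ref{tab1}, and use one value $p<1$ on each. On each rectangle we replace $C$ and $V$ by majorants for which $G_p$ is smallest at a corner. Note that $b$ and $\sqrt\beta$ are concave in $e$ and in $e^2$.

\emph{Rectangles 1 and 2.} The tangent line of $\frac58\sqrt\beta$ at $e^2=0.36$ gives $c_0\le0.45-0.09e^2$. Insert this in \eqref{M}, and replace $\gamma$ by $0$. Then $G_p$ is affine in $s$. It is affine in $e^2$ on the edge $s=0$, and concave in $e$ on the edge $s=\pm1$.

\emph{Rectangles 3 and 4.} The tangent lines at $e=0.9$ give
\[ c_0\le0.856-0.568e,\qquad \gamma\ge1.46e-0.916>0. \]
Insert these in \eqref{M} and in $V$. Then $G_p$ is concave in each of $e$ and $s$.

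\emph{Rectangles 5, 6 and 7.} Here $e\ge0.96$, so $\beta\le7/32$, $c_0\le0.293$ and $\gamma\ge1/2$. Thus
\[ V\le1.724+4.5(1-s)-0.5(1-s^2). \]
On rectangle 5 we use $C\le s+0.293(1-s)$, which follows from \eqref{M}. On rectangles 6 and 7 we use \eqref{S2} with $\beta=7/32$. These majorants are convex in $s$ and independent of $e$.

By Lemma \ref{values}, the majorants at the corners are at most the entries of Table \ref{tab1}. For each entry, $G_p\ge1.066$.
\end{proof}

\section{Definition of a test path}\label{test}
The test path consists of two equal ellipses with opposite pericenters, passed half a period apart.

\begin{lemma}\label{testpath}
There are Kepler loops $x,y$ with $(x,y)\in\Lambda(1,1,0)$ and $A(x-y)<1.062$.
\end{lemma}
\begin{proof}
Take $e=3/5$, $x=X+iY$ and $y(t)=-x(t+\pi)$. Both loops have degree $1$. By \eqref{four},
\[ z=1.8-2\sqrt2\sum_{n\text{ even}}\frac{P_n\cos nt+iQ_n\sin nt}n. \]
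Since $P_n\ge0$, the function $u=\re z$ satisfies $u\ge u(0)=2e=1.2$. In particular $\deg z=0$.

The numbers $T_n=P_n^2+Q_n^2$ have sum $1$ and are the $(n-1)$-th moments of a positive measure on $[0,1)$. Using $1/(1+\omega)\ge1-\omega+\omega^2-\omega^3+\omega^4/2$ and Table \ref{tab2}, we get
\begin{align*}
\tfrac12\av{|\dot z|^2}&=2\sum_{n\text{ even}}T_n=1-\sum_{n\ge1}(-1)^{n-1}T_n\\
&\le1-\big(T_1-T_2+T_3-T_4+\tfrac12T_5\big)<0.479.
\end{align*}
The same table gives
\[ \av{(u-1.8)^2}=4\sum_{n\text{ even}}\frac{P_n^2}{n^2}\le P_2^2+\frac{P_4^2}4+\frac19\Big(1-\sum_{n\le5}T_n\Big)<0.114. \]
From the identity $1/u=1-u/4+(u-2)^2/(4u)$ we obtain
\[ \av{1/|z|}\le\av{1/u}\le0.55+\frac{0.04+0.114}{4.8}<0.583. \]
Adding the kinetic and potential bounds proves the lemma.
\end{proof}

\section{Minimizers for a dominant mass}\label{secheavy}
\begin{proof}[Proof of Theorem \ref{heavy}(a)]
By Lemma \ref{testpath}, every minimizer in the closure of $\Lambda(1,1,0)$ satisfies $F<1.062$. Suppose that there are minimizers $(x_j,y_j)$ with collisions along a sequence of masses with $m_2,m_3\to0$. By Lemma \ref{limit}, $x_j-y_j$ has no zero, so $x_j$ or $y_j$ has one. A subsequence then converges to Kepler loops $x,y$, one of them rectilinear, with $A(x-y)\le1.062$. This contradicts Lemma \ref{gap}.

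Hence, for small $\delta$, every minimizer is collision-free. It lies in the open set $\Lambda(1,1,0)$, so it solves Newton's equations. Its minimal period is $2\pi$ because $\deg x=1$. It is not homographic because $\deg x\ne\deg z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heavy}(b)]
Apply Lemma \ref{turns} to the pair $r(t)$, $-r(t+\pi)$. Their difference is concave on $[0,\pi]$ and on $[\pi,2\pi]$, and equals $2$ at the end points. So for all $k,l$,
\[ \inf_{\Lambda(k,l,0)}F\le1-c(-1)+\tfrac12\le1.4. \]

Suppose that (b) fails. Exchanging bodies 2 and 3 if necessary, we find masses with $m_2,m_3\to0$ and collision-free minimizers $(x_j,y_j)$ with $|\deg x_j|\ge2$. Pass to the limit $(x,y)$ by Lemma \ref{limit}. The loop $x$ is rectilinear, since otherwise $\deg x_j=\pm1$ for large $j$. So we may assume $x=r$. Then $y(0)=-z(0)\ne0$, and on a fixed neighborhood of $t=0$,
\[ \ddot x_j=-(m_1+m_2)\frac{x_j}{|x_j|^3}+f_j,\qquad f_j=-m_3\Big(\frac{y_j}{|y_j|^3}+\frac{z_j}{|z_j|^3}\Big)\to0 \]
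uniformly. The energy $H_j=\frac12|\dot x_j|^2-(m_1+m_2)/|x_j|$ and its derivative $\re(\dot x_j\bar f_j)$ are bounded in $L^1$ there. Hence $H_j$ is uniformly bounded.

Introduce the Levi-Civita variables $x_j=v^2$, $dt=|x_j|\,dt'$, and denote $d/dt'$ by a prime. Then
\[ v''=\tfrac12H_jv+\tfrac12|v|^2\bar vf_j,\qquad 2|v'|^2=m_1+m_2+H_j|v|^2. \]
Since $A(x_j)\to A(r)$ and each part of the action is lower semicontinuous, the $t'$-length of $[-\tau,\tau]$ tends to $\int_{-\tau}^\tau dt/r$. We can therefore fix $\tau$ so small that, for large $j$,
\[ |v'(0)|\ge\tfrac12,\qquad |v'-v'(0)|\le\tfrac12|v'(0)|\quad\text{for }|t|\le\tau. \]

The component of $v$ along $v'(0)$ then increases at a rate of at least $1/4$. So $v$ crosses the line through $0$ orthogonal to $v'(0)$ at most once, and $\arg v$ changes by at most $2\pi$ in absolute value. Also, the two end values of $v$ stay a fixed distance apart, while their squares both tend to $r(\tau)$. Their ratio must tend to $-1$, so $\arg v$ changes by $\pm\pi+o(1)$.

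Outside $[-\tau,\tau]$, $\arg x_j$ changes by $o(1)$. Thus $|\deg x_j|=1$ for large $j$, a contradiction.
\end{proof}

\section{A geometric obstruction for a small mass}\label{seclight}
In this section we prove Theorem \ref{light}. Let $m_1=\varepsilon\to0$, and suppose that $q$ minimizes $\mathcal A$ on $\Lambda(k,l,0)$ with $kl\ne0$. Then $q$ is a classical solution. All estimates below are uniform in $k$, $l$ and $q$. Put
\[ m=m_2m_3,\quad \mu=\frac m{m_2+m_3},\quad \nu=\frac{\varepsilon(m_2+m_3)}{\varepsilon+m_2+m_3},\quad \kappa=\frac\nu\mu, \]
\[ u=q_1-\frac{m_2q_2+m_3q_3}{m_2+m_3},\qquad w=\frac uz,\qquad R^2=\mu|z|^2+\nu|u|^2. \]
Then $2K=\mu|\dot z|^2+\nu|\dot u|^2$. With $w_2=m_3/(m_2+m_3)$ and $w_3=w_2-1$, we have $x=z(w_2-w)$ and $y=z(w_3-w)$. Since $\deg z=0$, the loop $w$ winds around both $w_2$ and $w_3$.

Let $-H$ be the energy of $q$. The Lagrange--Jacobi identity
\begin{equation}\label{LJ}
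\frac{d^2}{dt^2}R^2=2U-4H
\end{equation}
gives $\av U=2H$, $\av K=H$ and $\mathcal A=3H$.

\begin{lemma}\label{apriori}
The number $d=|z(0)|$ is comparable to $\varepsilon^{-1/3}$, and $z=z(0)+o(1)$. The loop $w$ is bounded and has bounded length. Moreover $Hd\le(1+o(1))\,m/\sqrt3$.
\end{lemma}
\begin{proof}
Let $f(t)=(2|t|/\pi)^{2/3}-1$ for $|t|\le\pi/2$, and extend it by $f(t+\pi)=-f(t)$. Then $\av{\dot f^2}=16/(3\pi^2)$. Lemma \ref{turns}, applied to the pair $D(f+1)/2$, $D(f-1)/2$ with $D>0$, gives
\[ 3H\le\frac{2\nu D^2}{3\pi^2}+\frac{m+O(\varepsilon)}D. \]
Choosing $D^3=3\pi^2m/(4\nu)$, we find
\begin{equation}\label{H}
H^3\le(1+o(1))\frac{m^2\nu}{6\pi^2}.
\end{equation}

From $\av K=H$ we get $\int|\dot z|\,dt=o(1)$ and $\int|\dot u|\,dt\le2\pi\sqrt{2H/\nu}=O(\varepsilon^{-1/3})$. From $m\av{1/|z|}\le2H$ we get $1/d=O(\varepsilon^{1/3})$. By \eqref{coer}, $x=O(d)$, so $w$ is bounded.

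A loop winding around $w_2$ and $w_3$ has length at least $2$. Since $\dot w=(\dot u-w\dot z)/z$,
\[ 2\le\int_0^{2\pi}|\dot w|\,dt\le\frac{2\pi}d\sqrt{\frac{2H}\nu}+o(1)=O(1). \]
Hence $d^2\le(1+o(1))\,2\pi^2H/\nu$. With \eqref{H}, this gives $d=O(\varepsilon^{-1/3})$ and $(Hd)^2\le(1+o(1))\,m^2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{light}]
We use the elliptic coordinates
\[ w=\tfrac12(w_2+w_3)+\tfrac12\cosh\zeta,\qquad \zeta=\xi+i\eta, \]
which are local coordinates away from $w_2$ and $w_3$. They satisfy
\[ |w-w_2|=\tfrac12(\cosh\xi-\cos\eta),\qquad |w-w_3|=\tfrac12(\cosh\xi+\cos\eta). \]
In particular $|\xi|$ is a continuous periodic function along $q$. Its maximum $\xi_*$ is bounded by Lemma \ref{apriori}. It is positive because $w$ winds around $w_2$. We show that the equations of motion do not allow such a maximum.

Let $\phi=\arg z$ and $N=1+\kappa|w|^2$, so that $R^2=\mu N|z|^2=(1+o(1))\mu d^2$. The kinetic energy splits as
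\[ 2K=\dot R^2+R^2\big(\dot\phi+\alpha(\dot w)\big)^2+R^2\lambda|\dot\zeta|^2, \]
where
\[ \alpha=\frac{\kappa\im(\bar w\,dw)}N,\qquad \lambda=\frac{\kappa|\sinh\zeta|^2}{4N^2},\qquad
d\alpha=\frac{2\kappa}{N^2}\,d\re w\wedge d\im w=2\lambda\,d\xi\wedge d\eta. \]

\medskip\noindent\textbf{Step 1: the rotational and radial energies are small.}
The angular momentum $J=R^2(\dot\phi+\alpha(\dot w))$ is constant. Since $\deg z=0$,
\[ J\int_0^{2\pi}\frac{dt}{R^2}=\oint_w\alpha. \]
The form $\alpha$ differs from $-\big(\int_0^{\im w}2\kappa N^{-2}\big)\,d\re w$ by an exact form on $\mathbb C$. Since $|\im w|\le\frac12\sinh\xi_*$ and $w$ has bounded length,
\begin{equation}\label{J}
J=O(\varepsilon d^2\xi_*).
\end{equation}
By \eqref{LJ}, the function $R\dot R$ has total variation $O(H)$. It has a zero, so $\dot R=O(H/d)$. Consequently
\[ H_1:=H+\frac{\dot R^2}2+\frac{J^2}{2R^2}=H+o(1/d). \]
Lemma \ref{apriori} now gives, for small $\varepsilon$ and all $t$,
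\begin{equation}\label{Wpos}
W:=\frac{m\sqrt\mu}R-H_1\ge\frac m{3d}.
\end{equation}

\medskip\noindent\textbf{Step 2: the maximum principle.}
Conservation of energy reads $R^2\lambda|\dot\zeta|^2=2(U-H_1)$. Put $\Psi=\lambda(U-H_1)/\kappa$, and regard it as a function of $(\xi,\eta)$ with $R$ and $H_1$ as parameters. The Euler--Lagrange equation for $\xi$, multiplied by $\lambda$, becomes
\begin{equation}\label{EL}
\lambda\frac d{dt}\big(R^2\lambda\dot\xi\big)=\kappa\Psi_\xi+2J\lambda^2\dot\eta.
\end{equation}
Explicitly,
\[ \Psi=\frac{\sinh^2\xi+\sin^2\eta}4\Big(\frac{m\sqrt\mu}{RN^{3/2}}-\frac{H_1}{N^2}\Big)
+\frac{\varepsilon\sqrt\mu\,\big(m_2|w-w_3|+m_3|w-w_2|\big)}{RN^{3/2}}. \]
This function is smooth and even in $\xi$. On a bounded strip $|\xi|\le\text{const}$, it differs from $\frac14W(\sinh^2\xi+\sin^2\eta)$ by $O(\varepsilon/d)$ in the $C^2$ norm.

Take a time at which $|\xi|=\xi_*$, and the branch of $\zeta$ with $\xi=\xi_*$. There $\dot\xi=0$ and $\ddot\xi\le0$, so the left side of \eqref{EL} is at most $0$. By \eqref{Wpos} and the evenness of $\Psi$,
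\[ \kappa\Psi_\xi\ge\kappa\Big(\frac W2-O(\varepsilon/d)\Big)\xi_*\ge\frac{\kappa m\xi_*}{7d}. \]
The energy relation gives $\lambda|\dot\eta|\le\sqrt{2\kappa\Psi}/R=O(\varepsilon^{1/2}d^{-3/2})$. Together with $\lambda=O(\varepsilon)$ and \eqref{J}, this yields
\[ |J\lambda^2\dot\eta|=O\big(\varepsilon^{5/2}d^{1/2}\xi_*\big)=O(\varepsilon)\,\frac{\kappa\xi_*}d. \]
So the right side of \eqref{EL} is positive for small $\varepsilon$. This contradiction proves the theorem.
\end{proof}

\section*{Appendix: Data of the level estimate}
Table \ref{tab1} lists the rectangles used in Lemma \ref{gap}. For a rectangle $[e_-,e_+]\times[s_-,s_+]$, the first line corresponds to $e_-$ and the second to $e_+$. A single line is given when the majorants do not depend on $e$. The pairs $(C,V)$ are rounded up. The last column is the least value of $G_p$ in \eqref{G} over these pairs, rounded down.

\begin{table}[!ht]
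\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $e$ & $s$ & $p$ & $(C,V)$ at $s_-$ & $(C,V)$ at $s_+$ & $G_p\ge$\\ \hline
1 & $[0,1]$ & $[-1,0]$ & 0.43 & (0.326, 3.97) & (0.45, 3.97) & 1.066\\
 & & & & (0.162, 10.72) & (0.36, 6.22) & \\ \hline
2 & $[0,0.8]$ & $[0,1]$ & 0.5 & (0.45, 3.97) & (0.326, 3.97) & 1.068\\
 & & & & (0.393, 5.41) & (0.643, 1.81) & \\ \hline
3 & $[0.8,0.96]$ & $[0,0.3]$ & 0.52 & (0.402, 5.158) & (0.475, 4.101) & 1.071\\
 & & & & (0.311, 5.558) & (0.462, 4.306) & \\ \hline
4 & $[0.8,0.96]$ & $[0.3,1]$ & 0.6 & (0.475, 4.101) & (0.643, 1.81) & 1.072\\
 & & & & (0.462, 4.306) & (0.812, 1.724) & \\ \hline
5 & $[0.96,1]$ & $[0,0.2]$ & 0.5 & (0.293, 5.724) & (0.435, 4.844) & 1.066\\ \hline
6 & $[0.96,1]$ & $[0.2,0.4]$ & 0.53 & (0.428, 4.844) & (0.5, 4.004) & 1.070\\ \hline
7 & $[0.96,1]$ & $[0.4,1]$ & 0.62 & (0.5, 4.004) & (0.843, 1.724) & 1.072\\ \hline
\end{tabular}
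\caption{\label{tab1}Corner values for the lower bound.}
\end{table}

Table \ref{tab2} is computed from the power series of the Bessel functions and the identities
\[ P_n=\frac{J_{n-1}(ne)-J_{n+1}(ne)}{\sqrt2},\qquad Q_n=b\,\frac{J_{n-1}(ne)+J_{n+1}(ne)}{\sqrt2}. \]

\begin{table}[!ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $J_{n-1}(ne)$ & $J_{n+1}(ne)$ & $P_n^2$ & $Q_n^2$\\ \hline
1 & 0.912005 & 0.043665 & 0.37701 & 0.29226\\
2 & 0.498289 & 0.032874 & 0.10831 & 0.09028\\
3 & 0.306144 & 0.023197 & 0.04003 & 0.03471\\
4 & 0.198115 & 0.016242 & 0.01654 & 0.01470\\
5 & 0.132034 & 0.011394 & 0.00728 & 0.00658\\ \hline
\end{tabular}
\caption{\label{tab2}Coefficients of the test path, $e=3/5$, with errors below $10^{-5}$.}
\end{table}

\end{document}
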